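\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\indiq{{\bf 1}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\intot{\int_0^t}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cW{{\mathcal W}}
\def\vip{\vskip0.2cm}
\def\e{\varepsilon}
\def\bN{{\mathbf N}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}

\begin{document}

\title[Propagation of chaos for interacting neurons]{A short proof of quantified propagation of chaos
for a toy model of interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field system of $N$ spiking neurons of De Masi, Galves, L\"ocherbach and Presutti
\cite{dglp}. Fournier and L\"ocherbach \cite{fl} showed that it propagates chaos at rate $1/\sqrt N$, for
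superlinear spiking rates and unbounded initial potentials. We give a short proof of their theorem, which uses
neither the It\^o formula nor a specially designed distance. It rests on one estimate for one neuron:
the probability that a change of input alters the spike train is at most a constant times the size of the change,
whatever the initial potential. The same estimate yields the well-posedness of the limit equation. The result
is slightly stronger than the original one, since (i) the supremum in time is inside the expectation,
(ii) the rate function need not be twice differentiable.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
Fix $\lambda\geq 0$, a function $f:\R_+\to\R_+$ and a probability measure $g_0$ on $\R_+$. Let
$(\xi_i)_{i\geq 1}$ be random variables with law $g_0$ and let $(\bN^i)_{i\geq 1}$ be Poisson measures on
$\R_+\times\R_+$ with intensity $dsdz$, all these objects being independent. The potentials
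$X^{N,1}_t,\dots,X^{N,N}_t$ of $N$ neurons, with mean $\bar X^N_t=N^{-1}\sum_{j=1}^N X^{N,j}_t$, obey
\begin{align}\label{sys}
X^{N,i}_t=&\;\xi_i-\lambda\intot (X^{N,i}_s-\bar X^N_s)ds
-\intot\int_0^\infty X^{N,i}_{s-}\indiq_{\{z\leq f(X^{N,i}_{s-})\}}\bN^i(ds,dz)\\
&+\frac1N\sum_{j\neq i}\intot\int_0^\infty \indiq_{\{z\leq f(X^{N,j}_{s-})\}}\bN^j(ds,dz).\nonumber
\end{align}
The following condition is in force throughout.

\begin{ass}\label{a1}
The function $f$ is non-decreasing, of class $C^1$, and there is a constant $L$ such that
$1+f'(x)\leq L(1+f(x))$ for all $x\geq 0$.
\end{ass}

The system \eqref{sys} then has a unique c\`adl\`ag adapted solution in $\R_+^N$, see Proposition \ref{apN}.

\subsection{Formal description and goals}
A neuron with potential $x$ spikes at rate $f(x)$. It then falls to $0$, while each of the others gains $1/N$.
Between spikes, all potentials relax to their mean. The typical rate is $f(x)=x^p$ with $p$ large.
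Our goal is to give a simple proof of the main result of \cite{fl}, Theorem 7 there, which compares
$X^{N,1}$ with its mean-field limit up to an error of order $1/\sqrt N$. The obstacle is that $f$ is not
Lipschitz continuous and that the $\xi_i$ are not bounded.

\vip

All the neurons receive the same cumulated input, which is random for finite $N$ and deterministic in the limit.
We therefore compare two copies of a single neuron, fed with two bounded inputs at uniform distance $\delta$.
As long as they spike together, their potentials $X_t$ and $Y_t$ differ by at most $2\delta$. One of them thus
spikes without the other at a rate at most of order $\delta(1+f(Y_t))$. This rate may be huge, but only its
time integral matters, and $\E[\int_0^T f(Y_t)dt]$ is the mean number of spikes of $Y$. {\it This number is
bounded independently of the initial potential}, which is forgotten at the first spike. The two spike trains hence
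differ with probability $O(\delta)$. This is made precise in Lemma \ref{key}, after which one concludes as for a
model with Lipschitz coefficients.

\subsection{References}
The model was introduced in \cite{dglp}, where the mean-field limit is obtained for compactly supported
initial data. The rate of convergence and the extension to unbounded data are due to Fournier and L\"ocherbach
\cite{fl}. They use the coupling of Sznitman \cite{s}, as we do, and the distance $|H(x)-H(y)|$, where
$H=f+\arctan$ is chosen so that the worst terms have a favorable sign. Their proof applies the It\^o formula
to an $N$-dependent regularization of this distance, and bounds the nine resulting terms by means of two lists of
pointwise inequalities. The limit process is built separately, by tightness and a martingale problem.
None of these steps is needed below. For other McKean--Vlasov systems with jumps and locally Lipschitz
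coefficients, see Andreis, Dai Pra and Fischer \cite{adf} and Erny \cite{e}.

\vip

Several of our ingredients come from earlier work.

\vip

$\bullet$ The a priori bounds of Section \ref{sec:ap} are variants of \cite[Propositions 14 and 15]{fl}, and
we dispose of the event where the input is too large as in \cite[Lemma 19]{fl}. We prove all that we use.

\vip

$\bullet$ Keeping track of the spikes that two coupled neurons do not share is a known idea. It serves in
\cite{dglp} to compare the system with a time discretization, for bounded $f$. It is used for Hawkes processes with
Lipschitz rates by Delattre, Fournier and Hoffmann \cite{dfh} and by Chevallier \cite{c}. The age-dependent model
of \cite{c}, in which two coupled ages agree until the first unshared spike, is the closest to our argument.
L\"ocherbach \cite{l} bounds the number of unshared spikes for a variant of \eqref{sys} with bounded initial data,
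but as a consequence of the estimate of \cite{fl}.

\vip

$\bullet$ Cormier, Tanr\'e and Veltz \cite{ctv} solve a similar limit equation by a fixed point on a deterministic
input current. Their contraction estimate comes from a Volterra equation.

\vip

What we have not found in the literature is Lemma \ref{key}, which allows for unbounded rates and for random
inputs with jumps, and the proof of the mean-field limit that results from it.

\subsection{The limit equation}
Let $\xi$ have law $g_0$ and let $\bN$ be an independent Poisson measure with intensity $dsdz$. The limit
equation is
\begin{equation}\label{lim}
Y_t=\xi-\lambda\intot(Y_s-\E[Y_s])ds-\intot\int_0^\infty Y_{s-}\indiq_{\{z\leq f(Y_{s-})\}}\bN(ds,dz)
+\intot\E[f(Y_s)]ds.
\end{equation}
By a solution we mean a nonnegative c\`adl\`ag adapted process for which $t\mapsto\E[\lambda Y_t+f(Y_t)]$ is
locally integrable and \eqref{lim} holds. The next statement contains \cite[Theorem 4-(iii)]{fl}.

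\begin{theo}\label{wp}
Under Assumption \ref{a1}, if $\E[\xi+f(\xi)]<\infty$, then \eqref{lim} has a path-wise unique solution.
Moreover, $t\mapsto\E[f(Y_t)]$ is locally bounded.
\end{theo}

\subsection{Propagation of chaos}
We denote by $Y^i$ the solution to \eqref{lim} built on $(\xi_i,\bN^i)$. These processes are i.i.d., and we call
$g(t)$ the law of $Y^i_t$. We write $\cW_1$ for the Wasserstein distance of order $1$.

\begin{ass}\label{a2}
The function $f$ is convex, $f(0)=0<f(1)$, and $f(x+y)\leq C(1+f(x)+f(y))$ for some constant $C$ and all
$x,y\geq0$.
\end{ass}

\begin{theo}\label{main}
Suppose that Assumptions \ref{a1} and \ref{a2} hold and that $\int_0^\infty f^2(y)g_0(dy)<\infty$. Let
$H=f+\arctan$ and let $T>0$.

\vip

(i) There is $C_T$, depending only on $T$, $\lambda$, $f$ and $\int_0^\infty f^2(y)g_0(dy)$, such that for all
$N\geq1$,
$$
\E\Big[\sup_{[0,T]}\Big(|X^{N,1}_t-Y^1_t|+|H(X^{N,1}_t)-H(Y^1_t)|\Big)\Big]\leq\frac{C_T}{\sqrt N}.
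$$

(ii) If also $\int_0^\infty y^{2+\e}g_0(dy)<\infty$ for some $\e>0$, there is $C_{T,\e}$, depending only on
$T$, $\lambda$, $f$, $\e$ and $\int_0^\infty[f^2(y)+y^{2+\e}]g_0(dy)$, such that for all $N\geq 1$,
$$
\sup_{[0,T]}\E\Big[\cW_1\Big(\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t},g(t)\Big)\Big]\leq\frac{C_{T,\e}}{\sqrt N}.
$$
\end{theo}

This implies \cite[Theorem 7]{fl} in full. Indeed, the hypotheses made there include Assumption \ref{a2} and
require that $f$ be increasing, of class $C^2$, with $f'/f+f''/f'$ bounded on $[1,\infty)$, whence
Assumption \ref{a1}. The moment conditions are the same, and in \cite{fl} the supremum in (i) is outside
the expectation. The function $H$ appears only to ease the comparison.

\subsection{Plan of the paper}
In Section \ref{sec:ap}, we describe a neuron driven by a given input and we bound the inputs. Section
\ref{sec:one} contains the key lemma and the proof of Theorem \ref{wp}. Theorem \ref{main} is proved in Section
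\ref{sec:chaos}.

\subsection{Constants and conventions}
We fix $T>0$ and work on $[0,T]$. The letters $C$ and $C_T$ denote finite constants, not always the same,
whose dependence is specified in each section. None depends on $N$.

\vip

The filtration $(\cF_t)_{t\geq0}$ satisfies the usual conditions, the initial potentials are $\cF_0$-measurable,
and the Poisson measures are Poisson with respect to it. We discard the null event on which an atom occurs at
time $0$ or two atoms occur at the same time. Besides Doob's $L^2$ inequality and the isometry for compensated
Poisson integrals, the only tool from stochastic calculus is the compensation formula
\cite[Section II.3]{iw}: for $G\geq0$ predictable,
\begin{equation}\label{comp}
\E\Big[\intot\int_0^\infty G(s,z)\bN(ds,dz)\Big]=\E\Big[\intot\int_0^\infty G(s,z)dzds\Big].
\end{equation}

\section{A priori bounds}\label{sec:ap}

We set
$$
h(x)=1+x+f(x)\quad\hbox{and}\quad b(x)=\lambda x+f(x).
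$$
As $f$ is non-decreasing, $|h(x)-h(y)|=|x-y|+|f(x)-f(y)|$. This quantity thus dominates $|H(x)-H(y)|$ and
$|b(x)-b(y)|/(1+\lambda)$. Assumption \ref{a1} reads $h'\leq L(1+f)$, so that $\log h$ and $\log(1+f)$ are
$L$-Lipschitz. Hence for all $x,y\geq0$,
\begin{equation}\label{hh}
h(x+y)\leq e^{Ly}h(x)\quad\hbox{and}\quad |h(x)-h(y)|\leq Le^{L|x-y|}(1+f(y))|x-y|.
\end{equation}

An {\it input} is a non-decreasing c\`adl\`ag adapted process $A$ with $A_0=0$. Given $(\xi,\bN)$, the
{\it neuron driven by $A$} is the c\`adl\`ag process $X$ defined as follows. It starts from $\xi$. It
{\it spikes} at time $s$ if $\bN$ has an atom $(s,z)$ with $z\leq f(X_{s-})$, and then $X_s=0$. Between spikes,
$dX_t=dA_t-\lambda X_tdt$, that is,
\begin{equation}\label{flow}
X_t=e^{-\lambda(t-u)}X_u+\int_{(u,t]}e^{-\lambda(t-s)}dA_s\quad\hbox{if there is no spike in $(u,t]$.}
\end{equation}
In particular,
\begin{equation}\label{forget}
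0\leq X_t\leq\xi+A_t\;\hbox{ for all $t$,}\qquad X_t\leq A_t\;\hbox{ from the first spike on.}
\end{equation}
Only the finitely many atoms in $[0,T]\times[0,f(\xi+A_T)]$ can cause a spike. These rules therefore define,
one spike after the other, a unique adapted process.

\vip

We first bound the input of the particle system.

\begin{prop}\label{apN}
The system \eqref{sys} has a unique solution. Let $NS^N_t$ be its total number of spikes during $[0,t]$. Then
$X^{N,i}$ is the neuron built on $(\xi_i,\bN^i)$ and driven by
$$
A^N_t=\lambda\intot\bar X^N_sds+S^N_t.
$$
Furthermore, with $P_i=\bN^i([0,T]\times[0,f(2)])$ and $R_N=N^{-1}\sum_{i=1}^N(\xi_i+2P_i)$,
$$
S^N_T\leq R_N\quad\hbox{and}\quad A^N_T\leq(1+\lambda T)R_N.
$$
\end{prop}

\begin{proof}
Between spikes, \eqref{sys} is a linear ODE which preserves $\R_+^N$ and $\bar X^N$, so we can solve it uniquely
from one spike to the next. When a neuron with potential $x$ spikes, $N(\bar X^N+S^N)$ changes by
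$(N-1)/N-x+1\leq2\indiq_{\{x\leq2\}}$. If $x\leq2$, the atom $(s,z)$ causing the spike satisfies $z\leq f(2)$.
Thus $\bar X^N_t+S^N_t\leq R_N$ all along the construction, for $t\leq T$. This prevents the spikes from
accumulating and gives both bounds. Finally, \eqref{sys} says that $X^{N,i}$ vanishes at its own spikes and
satisfies $dX^{N,i}_t=dA^N_t-\lambda X^{N,i}_tdt$ between them.
\end{proof}

The same balance holds in expectation for the limit equation. When $\E[\xi]<\infty$, we put
\begin{equation}\label{rK}
r=\E[\xi]+2f(2)T=\E[R_N]\quad\hbox{and}\quad K=(1+\lambda T)(r+1).
\end{equation}

\begin{prop}\label{apY}
Suppose that $\E[h(\xi)]<\infty$ and let $Y$ be driven by a deterministic continuous input $B$. If
$B_t\leq\intot\E[b(Y_s)]ds$ for all $t\in[0,T]$, then $\int_0^T\E[b(Y_s)]ds\leq K-1$.
\end{prop}

\begin{proof}
By \eqref{hh} and \eqref{forget}, $\E[h(Y_t)]$ is bounded on $[0,T]$. Since $B$ is continuous,
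\begin{equation}\label{lin}
Y_t=\xi+B_t-\lambda\intot Y_sds-\intot\int_0^\infty Y_{s-}\indiq_{\{z\leq f(Y_{s-})\}}\bN(ds,dz).
\end{equation}
We take expectations and use the bound on $B$ and the inequality $(2-y)f(y)\leq2f(2)$:
$$
\E[Y_t]+\intot\E[f(Y_s)]ds\leq\E[\xi]+\intot\E[(2-Y_s)f(Y_s)]ds\leq r.
$$
Hence $\int_0^T\E[b(Y_s)]ds\leq(1+\lambda T)r\leq K-1$.
\end{proof}

\section{Stability of one neuron and well-posedness of the nonlinear SDE}\label{sec:one}

Here is the key estimate. The inputs may depend on $\xi$ and $\bN$, and may jump at the atoms of $\bN$.

\begin{lem}\label{key}
Let $K>0$ and let $A,B$ be two inputs, with $B_T\leq K$. Let $X,Y$ be the neurons they drive, built on the same
$(\xi,\bN)$. Put $w=h(\xi)$, $\chi_t=\indiq_{\{A_t<K\}}$,
$$
\delta_t=\sup_{s\leq t}\chi_s|A_s-B_s|\quad\hbox{and}\quad\Delta_t=\sup_{s\leq t}\chi_s|h(X_s)-h(Y_s)|.
$$
There is $C$, depending only on $T$, $K$ and $f$, such that $\E[\Delta_t]\leq C\E[w\delta_t]$ for all
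$t\in[0,T]$.
\end{lem}

\begin{proof}
Note that $\chi$ is non-increasing and that $\delta$ is non-decreasing and bounded by $K$. Let $\sigma$ be the
first time at which exactly one of $X,Y$ spikes, and let $\theta$ be the first spike of $Y$, with
$\inf\emptyset=\infty$.

\vip

{\it Step 1. The neurons are close before $\sigma$.} Let $t<\sigma$ and let $u$ be their last spike in $[0,t]$,
or $u=0$ if there is none. Then $X_u=Y_u$. With $D=A-B$, \eqref{flow} and an integration by parts give
$$
X_t-Y_t=D_t-e^{-\lambda(t-u)}D_u-\lambda\int_u^te^{-\lambda(t-s)}D_sds,
$$
whence $\chi_t|X_t-Y_t|\leq2\delta_t\leq2K$. By \eqref{hh},
\begin{equation}\label{before}
\chi_t|h(X_t)-h(Y_t)|\leq C(1+f(Y_t))\delta_t\quad\hbox{for $t<\sigma$.}
\end{equation}
At all times, $h(Y_t)$ and $\chi_th(X_t)$ are at most $h(\xi+K)\leq Cw$, by \eqref{forget} and \eqref{hh}.
Treating separately the times before and after $\sigma$, we get, for all $t\in[0,T]$,
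\begin{equation}\label{split}
\Delta_t\leq Cw\delta_t+Cw\chi_{\sigma-}\indiq_{\{\sigma\leq t\}}.
\end{equation}

{\it Step 2. The rate of separation.} The time $\sigma$ is that of the first atom $(s,z)$ with $z$ between
$f(X_{s-})$ and $f(Y_{s-})$. We apply \eqref{comp} to
$G(s,z)=w\chi_{s-}\indiq_{\{s\leq\sigma\}}|\indiq_{\{z\leq f(X_{s-})\}}-\indiq_{\{z\leq f(Y_{s-})\}}|$,
and then \eqref{before}:
\begin{equation}\label{sep}
\E[w\chi_{\sigma-}\indiq_{\{\sigma\leq t\}}]=\E\Big[w\int_0^{t\land\sigma}\chi_s|f(X_s)-f(Y_s)|ds\Big]
\leq C\E\Big[w\intot(1+f(Y_s))\delta_sds\Big].
\end{equation}

{\it Step 3. A large initial potential costs only one spike.} Applying \eqref{comp} to
$G(s,z)=w\delta_{s-}\indiq_{\{s\leq\theta\}}\indiq_{\{z\leq f(Y_{s-})\}}$, we find
$$
\E\Big[w\int_0^{t\land\theta}f(Y_s)\delta_sds\Big]=\E[w\delta_{\theta-}\indiq_{\{\theta\leq t\}}]
\leq\E[w\delta_t].
$$
For $s\geq\theta$, we have $f(Y_s)\leq f(K)$ by \eqref{forget}. The last expectation in \eqref{sep} is thus at
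most $(1+T+Tf(K))\E[w\delta_t]$, and \eqref{split} ends the proof.
\end{proof}

The limit equation can now be solved by Picard iteration.

\begin{proof}[Proof of Theorem \ref{wp}]
Take $K$ as in \eqref{rK}. The set $\cC$ of deterministic continuous inputs on $[0,T]$ bounded by $K-1$ is
complete for the uniform distance. For $B\in\cC$, let $Y^B$ be the neuron driven by $B$, and define
$\Phi(B)\in\cC$ by
$$
\Phi(B)_t=(K-1)\land\intot\E[b(Y^B_s)]ds.
$$
For $A,B\in\cC$, Lemma \ref{key} applies with $\chi\equiv1$ and shows that
$$
|\Phi(A)_t-\Phi(B)_t|\leq C(1+\lambda)\E[h(\xi)]\intot\sup_{u\leq s}|A_u-B_u|ds.
$$
Some iterate of $\Phi$ is thus a contraction, and $\Phi$ has exactly one fixed point $B$. By Proposition
\ref{apY}, the truncation has no effect on it:
\begin{equation}\label{B}
B_t=\intot\E[b(Y^B_s)]ds\leq K-1\quad\hbox{for all $t\in[0,T]$.}
\end{equation}
In view of \eqref{lin}, $Y^B$ solves \eqref{lim} on $[0,T]$, and $\E[f(Y^B_t)]\leq e^{LK}\E[h(\xi)]$.
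Conversely, any solution $Y$ is the neuron driven by $t\mapsto\intot\E[b(Y_s)]ds$. By Proposition \ref{apY} again,
this input lies in $\cC$ and is fixed by $\Phi$, so that $Y=Y^B$. As $T$ is arbitrary, the theorem follows.
\end{proof}

\section{Quantified propagation of chaos}\label{sec:chaos}

We work under the hypotheses of Theorem \ref{main} and set $w_i=h(\xi_i)$ and $\bar w=N^{-1}\sum_{i=1}^Nw_i$.
By convexity, $x\leq1+f(x)/f(1)$. Hence $\E[w_1^2]$ and the numbers $r,K$ of \eqref{rK} are bounded in terms of
$T$, $\lambda$, $f$ and $\int_0^\infty f^2(y)g_0(dy)$. Below, $C_T$ depends only on these data, and can be taken
non-decreasing in the last one.

\begin{proof}[Proof of Theorem \ref{main}]
The neurons $X^{N,i}$ and $Y^i$ are both built on $(\xi_i,\bN^i)$. The first is driven by $A^N$ and the second by
the input $B$ of \eqref{B}, and neither input depends on $i$. With $\chi_t=\indiq_{\{A^N_t<K\}}$, we put
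$$
\delta_t=\sup_{s\leq t}\chi_s|A^N_s-B_s|\quad\hbox{and}\quad
\Delta^i_t=\sup_{s\leq t}\chi_s|h(X^{N,i}_s)-h(Y^i_s)|.
$$
By symmetry, $u(t)=\E[\Delta^i_t]$ is the same for all $i$.

\vip

{\it Step 1. The Gronwall argument.} We average Lemma \ref{key} over $i$ and use that $\delta_t\leq K$:
\begin{equation}\label{g1}
u(t)\leq C_T\E[\bar w\delta_t]\leq C_T\Big(\E[w_1]\E[\delta_t]+K\E\big[|\bar w-\E[w_1]|\big]\Big).
\end{equation}
In particular, $u$ is bounded. Next, by definition of the two inputs,
$$
A^N_t-B_t=\frac1N\sum_{i=1}^N\intot[b(X^{N,i}_s)-b(Y^i_s)]ds+M_t+\intot F_sds,
$$
where
$$
M_t=S^N_t-\frac1N\sum_{i=1}^N\intot f(X^{N,i}_s)ds\quad\hbox{and}\quad
F_s=\frac1N\sum_{i=1}^N\big(b(Y^i_s)-\E[b(Y^i_s)]\big).
$$
Since $\chi$ is non-increasing, it follows that
\begin{equation}\label{g2}
\E[\delta_t]\leq(1+\lambda)\intot u(s)ds+\E\Big[\sup_{[0,T]}|M_s|\Big]+\int_0^T\E[|F_s|]ds.
\end{equation}
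By \eqref{g1}, \eqref{g2} and the Gronwall lemma,
\begin{equation}\label{g3}
u(T)\leq C_T\Big(\E\big[|\bar w-\E[w_1]|\big]+\E\Big[\sup_{[0,T]}|M_s|\Big]+\int_0^T\E[|F_s|]ds\Big).
\end{equation}

{\it Step 2. The fluctuations.} Both $\bar w-\E[w_1]$ and $F_s$ are means of $N$ i.i.d.\ centered variables, whose
variances are at most $C_T$ because $b(Y^1_s)\leq(1+\lambda)e^{LK}w_1$. The martingale $M$ is the mean of $N$
compensated integrals against independent Poisson measures, so that $\E[M_T^2]=\E[S^N_T]/N\leq r/N$ by
Proposition \ref{apN}. With Doob's inequality, \eqref{g3} becomes $u(T)\leq C_T/\sqrt N$.

\vip

{\it Step 3. Large inputs.} By Proposition \ref{apN}, $\chi_T=1$ unless $R_N\geq r+1$. Recalling \eqref{forget},
we obtain
$$
\sup_{[0,T]}|h(X^{N,1}_t)-h(Y^1_t)|\leq\Delta^1_T+V\indiq_{\{R_N\geq r+1\}},\quad\hbox{where}\quad
V=h\big(\xi_1+K+(1+\lambda T)R_N\big).
$$
Since $R_N$ is the mean of the i.i.d.\ variables $\xi_i+2P_i$, which have expectation $r$, Chebyshev's inequality
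gives $\P(R_N\geq r+1)\leq C_T/N$. Assumption \ref{a2} implies that $h(x+y)\leq C(h(x)+h(y))$, and repeated use of
this inequality shows that $V\leq C_T(w_1+h(R_N))$. Finally, by convexity of $h^2$ and by \eqref{hh},
$$
\E[h^2(R_N)]\leq\E[h^2(\xi_1+2P_1)]\leq\E[w_1^2]\E[e^{4LP_1}]\leq C_T,
$$
as $P_1$ is Poisson with mean $f(2)T$. Thus $\E[V^2]\leq C_T$ and, by the Cauchy--Schwarz inequality,
$$
\E\Big[\sup_{[0,T]}|h(X^{N,1}_t)-h(Y^1_t)|\Big]\leq u(T)+\E[V^2]^{1/2}\P(R_N\geq r+1)^{1/2}
\leq\frac{C_T}{\sqrt N}.
$$
This proves (i), because $|x-y|+|H(x)-H(y)|\leq2|h(x)-h(y)|$.

\vip

{\it Step 4. The empirical measure.} We use a classical computation, see Bobkov and Ledoux \cite{bl}, based on the
formula $\cW_1(\mu,\nu)=\int_0^\infty|\mu((y,\infty))-\nu((y,\infty))|dy$ for probability measures on $\R_+$ with
finite means. Let $\nu^N_t$ be the empirical measure of $Y^1_t,\dots,Y^N_t$ and let $m=\E[\xi_1^{2+\e}]$. The
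variable $\nu^N_t((y,\infty))$ has mean $\P(Y^1_t>y)$ and variance at most $\P(Y^1_t>y)/N$. Moreover,
$\P(Y^1_t>K+y)\leq\P(\xi_1>y)\leq my^{-2-\e}$. Therefore
$$
\E[\cW_1(\nu^N_t,g(t))]\leq\frac1{\sqrt N}\int_0^\infty\P(Y^1_t>y)^{1/2}dy
\leq\frac{K+1+2\sqrt m/\e}{\sqrt N}.
$$
The $\cW_1$ distance between $\nu^N_t$ and the empirical measure of $X^{N,1}_t,\dots,X^{N,N}_t$ is at most
$N^{-1}\sum_{i=1}^N|X^{N,i}_t-Y^i_t|$, whose expectation is bounded by $C_T/\sqrt N$ thanks to (i) and symmetry.
Adding the two bounds gives (ii).
\end{proof}

We close by observing that the same argument gives propagation of chaos without rate under a first moment
condition, as in \cite[Theorem 5-(iv)-(b)]{fl}.

\begin{rem}
Under the sole hypotheses of Theorem \ref{wp}, $\sup_{[0,T]}|X^{N,1}_t-Y^1_t|$ tends to $0$ in probability as
$N\to\infty$.
\end{rem}

\begin{proof}
Inequality \eqref{g3} holds with a constant depending only on $T$, $\lambda$, $f$ and $\E[w_1]$, and we still have
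$\E[M_T^2]\leq r/N$. The two other terms of \eqref{g3} tend to $0$, by the law of large numbers in $L^1$ and
dominated convergence. Hence $\E[\Delta^1_T]\to0$. Finally, $\P(\chi_T=0)\leq\P(R_N\geq r+1)\to0$, again by the
law of large numbers.
\end{proof}

\end{document}
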